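\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{When Do Data Weaken Incentives?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a career concerns model, Liang and Madsen show that data about an agent's type lower average effort, while data about a transient shock raise it. They assume log-concave distributions and affiliation between measured and unmeasured covariates. We replace these sufficient conditions with two characterizations. First, a covariate with positive likelihoods has the predicted effect for every prior, increasing reward and log-concave noise if and only if it satisfies a three-point inequality that is strictly weaker than monotone likelihood ratios. Second, under the standard linear reward, we identify exactly the shock distributions for which \emph{all} data about the type lower average effort, whatever the type distribution. They include normal, logistic, Laplace and Student shocks, and form a strictly larger class than the self-decomposable laws. Among thin-tailed shocks only the normal qualifies, so affiliation cannot simply be deleted from the original theorem.
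\end{abstract}

\section{Introduction}

A worker who is paid according to her reputation has a reason to work hard, because good results are read as evidence of talent. When the market obtains other data about her, it reads those results differently, and her incentives change. A regulator deciding whether to permit the use of a dataset would like to know the direction of this change without having to estimate the joint distribution of everything that affects performance.

\citet{LM} (hereafter LM) offer a simple rule in the model of \citet{Holmstrom}. Measuring an \emph{attribute}, which describes the agent's type, lowers average effort. Measuring a \emph{circumstance}, which describes a shock to her outcome, raises it. Their main theorem establishes this rule when the covariate is a scalar affiliated with the unmeasured residual, and the type, the shock and the conditional residuals are all log-concave. A second theorem covers covariates that only shift the mean of the residual.\footnote{These are Theorems 1 and 2 of LM. Our references follow the September 2022 version, arXiv:2006.06543.} Many datasets meet neither condition. They may be multidimensional, say, or informative about the spread of talent as well as its level.

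In this paper we determine how far the rule extends. One can ask which data obey it regardless of the noise, or which noise makes it hold regardless of the data. We answer both questions with necessary and sufficient conditions.

Theorem \ref{thm:data} concerns the data. The rule holds for every prior, every increasing reputational reward and all log-concave noise exactly when the covariate satisfies an inequality that we call \emph{Betweenness}. Both of LM's classes of covariates satisfy it, as do multidimensional data whose realizations cannot be ranked from bad to good.

Theorem \ref{thm:noise} concerns the noise. Under LM's linear reward, every attribute lowers average effort, for every type distribution, exactly when a kernel built from the characteristic function of the shock is positive semidefinite. We call this property \emph{Scale Monotonicity}. The same property of the type governs circumstances. Theorem \ref{thm:which} shows that all self-decomposable laws have it, so that for many standard error distributions no assumption on the data is needed. It also refutes two natural conjectures: self-decomposability is not necessary, and log-concavity is not sufficient.

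Our work builds on the comparison of information structures in career concerns models. \citet{DJT} (hereafter DJT) express the incentive effect of an additional signal as a conditional covariance, and sign it under ordering and affiliation conditions. Their formula is our starting point. \citet{Rodina} gives conditions, for general production technologies, under which better information about performance or greater uncertainty about ability strengthens incentives. We keep the additive technology of LM and obtain conditions on its primitives that are also necessary.

Methodologically, we draw on the comparison of experiments. It is classical that scaling up self-decomposable noise makes a location experiment worse in Blackwell's order, and that scaling up log-concave noise makes it worse in Lehmann's \citep{Stone,Lehmann}. The order that matters for average effort turns out to be a third one, the \emph{less noisy} order of \citet{KM}. Our reduction to it adapts its characterizations by concavity \citep{vanDijk} and by $\chi^2$-divergence \citep{MP}, and uses a derivative formula of the kind found in \citet{GSV}. To our knowledge, the link with incentives and the resulting criterion are new.

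Section \ref{sec:model} sets out the model, and Section \ref{sec:results} states the main results. Section \ref{sec:ext} treats binary covariates and richer baselines, and Section \ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{Model}\label{sec:model}

Section \ref{sec:effort} recalls the career concerns model, and Section \ref{sec:cov} adds data.

\subsection{Effort and Reputation}\label{sec:effort}

An agent privately chooses effort $e\in\R$ at cost $e^2/2$ and produces the outcome $e+\theta+\eps$. Her type $\theta$ and the shock $\eps$ are independent, and nobody observes either. She is then paid the market's expectation of $g(\theta)$, where the \emph{reward} $g$ is nondecreasing. The reward is \emph{linear} if $g(\theta)=\theta$.\footnote{LM work with the linear reward and remark that their results allow any strictly increasing one.} She puts weight $\beta\in(0,1)$ on this payment and weight $1-\beta$ on her cost.

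In equilibrium the market subtracts the conjectured effort, so we write $Y=\theta+\eps$ for the net outcome. Let $v$ be its density and let $m(y)=\E(g(\theta)\mid Y=y)$. An agent who exceeds the conjectured effort by $d$ expects the payment $\int m(y)v(y-d)\,dy$. As in DJT, the marginal value of effort is
\begin{equation}\label{eq:MV}
MV\equiv-\int m(y)\,v'(y)\,dy .
\end{equation}
Like LM, we take the first-order approach to be valid, so that equilibrium effort is $\frac{\beta}{1-\beta}MV$. Welfare is the expected outcome less the expected cost of effort.

\subsection{Covariates}\label{sec:cov}

A \emph{covariate} is a random element $X$ of a standard Borel space. It is an \emph{attribute} if $(X,\theta)$ is independent of $\eps$, and a \emph{circumstance} if $(X,\eps)$ is independent of $\theta$. To treat the two cases together we write
\[
Y=U+Z,
\]
where the \emph{target} $U$ is the component that $X$ describes and the \emph{background} $Z$ is the other one. Thus $(U,Z)=(\theta,\eps)$ for an attribute and $(U,Z)=(\eps,\theta)$ for a circumstance. We call the distribution $p$ of $U$ the \emph{prior}. The following is maintained throughout.

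\begin{assumption}[Integrability]\label{ass}
The variables $\theta$, $\eps$ and $g(\theta)$ have finite variance. The background has a strictly positive, absolutely continuous density $f$, whose score $\psi\equiv-f'/f$ satisfies $\E\,\psi(Z)^2<\infty$.
\end{assumption}

A measured covariate is seen by both sides before effort is chosen. The marginal value of effort becomes the random variable $MV_X$ obtained by computing \eqref{eq:MV} conditional on $X$. Average effort in the population then changes by $\frac{\beta}{1-\beta}\Delta$, where
\[
\Delta\equiv\E(MV_X)-MV .
\]

\subsection{Discussion of the Assumptions}

\paragraph{Form of the data.} LM write $\theta$ and $\eps$ as sums of one-to-one functions of scalar covariates, plus independent noise. Their covariates are a special case of ours. Here $X$ can be an entire dataset, and the target need not have a density.

\paragraph{Regularity.} LM assume that $m$ has a bounded derivative. In that case integration by parts turns \eqref{eq:MV} into their expression $\E\,m'(Y)$. We assume finite Fisher information instead, which makes \eqref{eq:MV} finite for every prior. LM also require $e\ge0$. That constraint can be ignored when the shock is log-concave given the data, as it is in their setting, because $m$ is then nondecreasing.

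\section{Main Results}\label{sec:results}

Section \ref{sec:between} characterizes the covariates whose effect can be signed for all log-concave backgrounds. Section \ref{sec:scale} characterizes the backgrounds for which the effect of every covariate can be signed, and Section \ref{sec:which} examines which distributions these are. Section \ref{sec:welfare} turns to welfare.

\subsection{An Exact Condition on the Data}\label{sec:between}

Describe a covariate by its \emph{likelihoods} $(h_u)_{u\in T}$. Here $T\subseteq\R$ is a Borel set of possible values of the target, and $h_u(x)$ is a jointly measurable density of $X$ given $U=u$ with respect to a $\sigma$-finite measure $\mu$. We set $0/0=0$, and $c/0=\infty$ for $c>0$.

\begin{definition}[Betweenness]
A covariate satisfies \emph{Betweenness} if, for all $r<s<t$ in $T$,
\[
\int\frac{h_r\,h_t}{h_s}\,d\mu\le1 .
\]
\end{definition}

With positive likelihoods, this says that $h_r/h_s$ and $h_t/h_s$ have nonpositive covariance when $U=s$. Evidence for a lower value must not, on average, also be evidence for a higher one. The following covariates satisfy the condition.

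\begin{example}\label{ex:MLR}
The likelihoods are positive and have monotone ratios in some real statistic of $X$. Then $h_r/h_s$ falls and $h_t/h_s$ rises in that statistic, so their covariance is nonpositive. In proving their Theorems 1 and 2, LM show that both their Affiliated and their Strongly Homoskedastic covariates are of this kind.
\end{example}

\begin{example}
$X$ is a list of covariates that are independent given $U$, each satisfying Betweenness. The integral is then a product of factors that are at most one.
\end{example}

\begin{example}\label{ex:circle}
$X=\gamma(U)+N$, where $N$ is an independent standard normal vector and the curve $\gamma$ satisfies $(\gamma(r)-\gamma(s))\cdot(\gamma(t)-\gamma(s))\le0$ for $r<s<t$. The integral is the exponential of this inner product. One such curve is the semicircle $\gamma(u)=(\cos u,\sin u)$ on $T=[0,\pi]$. No ordering of the realizations gives this covariate monotone likelihood ratios, since that would require the points $\gamma(u)$ to be collinear.
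\end{example}

\begin{theorem}\label{thm:data}
\begin{enumerate}[(a)]
\item Suppose that $X$ satisfies Betweenness and the background density is log-concave. Then for every prior and every reward, measuring $X$ weakly reduces average effort if it is an attribute, and weakly increases average effort if it is a circumstance.
\item Suppose that $X$ has strictly positive likelihoods and violates Betweenness. Then for some prior, strictly increasing reward and Laplace background, measuring $X$ as an attribute strictly increases average effort. For another such choice, measuring $X$ as a circumstance strictly reduces it.
\end{enumerate}
\end{theorem}

For intuition, fix the outcome and consider an attribute. Its realization revises the market's estimate of the reward. It also revises how strongly the outcome suggests unexpectedly high effort, which is measured by the expected score $\psi(Z)$. The change $\Delta$ is the average covariance of these two revisions. Given the outcome, the reward rises with the type and the score falls with it. Monotone likelihood ratios make the two estimates move in opposite directions between every pair of realizations. Only their covariance matters, however, and Betweenness is exactly what signs it.

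By Example \ref{ex:MLR}, part (a) covers both of LM's classes of covariates, and by Example \ref{ex:circle} it covers more. It places no shape restriction on the distribution of the target, before or after measurement.

\subsection{An Exact Condition on the Noise}\label{sec:scale}

We now take the reward to be linear and allow arbitrary data. Let $\varphi(\omega)=\E\,\ee^{i\omega Z}$ be the characteristic function of the background. Where it is nonzero, put $\Lambda(\omega)=\omega\varphi'(\omega)/\varphi(\omega)$.

\begin{definition}[Scale Monotonicity]
$Z$ is \emph{Scale Monotone} if $\varphi$ has no real zeros and the kernel
\[
\Gamma(\omega,\xi)\equiv\varphi(\omega-\xi)\,\bigl[\Lambda(\omega-\xi)-\Lambda(\omega)-\Lambda(-\xi)\bigr]
\]
is positive semidefinite. That is, $\sum_{j,l}c_j\bar c_l\,\Gamma(\omega_j,\omega_l)\ge0$ for all finite families of real $\omega_j$ and complex $c_j$.
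\end{definition}

The property does not depend on the location or scale of $Z$. The diagonal inequality $\Gamma(\omega,\omega)\ge0$ says that $|\varphi|$ is nonincreasing on $[0,\infty)$, which is a quick necessary test. The name is explained by part (iv) of the next result.

\begin{theorem}\label{thm:noise}
Let the reward be linear, and fix a distribution for $Z$ satisfying Assumption \ref{ass}. The following are equivalent.
\begin{enumerate}[(i)]
\item If the shock is distributed as $Z$, then for every type distribution, measuring any attribute weakly reduces average effort.
\item If the type is distributed as $Z$, then for every shock distribution, measuring any circumstance weakly increases average effort.
\item $Z$ is Scale Monotone.
\item For every prior and every function $k$ with $\E\,k(U)^2<\infty$, the mean squared error of the best forecast of $k(U)$ from $U+\sigma Z$ is nondecreasing in $\sigma>0$.
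\end{enumerate}
\end{theorem}

The link between effort and scaling is easiest to see for a binary attribute. There Lemma \ref{lem:derivative} and equation \eqref{eq:binary} give
\[
\Delta=\frac{d}{d\sigma}\,I(X;\theta+\sigma\eps)\Big|_{\sigma=1},
\]
where $I$ denotes mutual information. An attribute therefore raises average effort precisely when, at the margin, a larger shock would make the outcome \emph{more} informative about it. This can happen. A shock that is uniform on $[0,1]$ erases all information about the fractional part of a widely dispersed type, while a somewhat wider uniform shock does not.

Condition (iv) excludes this possibility, but it still ranges over all priors. To remove the prior, we pass to unbiased estimators. The statistic $\ee^{i\omega(U+\sigma Z)}/\varphi(\sigma\omega)$ is unbiased for $\ee^{i\omega U}$ under any prior. Scale Monotonicity says that the variance of every linear combination of these statistics is nondecreasing in $\sigma$.

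\subsection{Which Distributions Qualify}\label{sec:which}

Recall that $Z$ is \emph{self-decomposable} if, for each $c\in(0,1)$, it is distributed as $cZ$ plus an independent random variable. Examples satisfying Assumption \ref{ass} include the normal, logistic, Laplace and Gumbel laws, Student's $t$ with more than two degrees of freedom, and independent sums of these \citep[see][]{SvH}.

\begin{theorem}\label{thm:which}
Let $Z$ satisfy Assumption \ref{ass}.
\begin{enumerate}[(a)]
\item If $Z$ is self-decomposable, then it is Scale Monotone.
\item Some log-concave $Z$ is Scale Monotone but not self-decomposable.
\item Suppose that $\E\exp(c|Z|^\gamma)<\infty$ for some $c>0$ and $\gamma>1$. Then $Z$ is Scale Monotone if and only if it is normal. If it is not normal, statements (i) and (ii) of Theorem \ref{thm:noise} fail for a normal target and a binary covariate, given either value of which the target has a log-concave density.
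\end{enumerate}
\end{theorem}

Part (a) removes every restriction on the data, and every shape restriction on the target, for many standard error distributions.\footnote{For a normal shock there is a short direct argument. In that case $MV=1-\Var(\eps)J(Y)$, where the Fisher information $J(Y)$ is a convex function of the density of $Y$.} For instance, LM's example of residential stability has a normal shock but a type that is not log-concave. It lies outside their Theorem 1 and is covered here.

Part (c) shows that LM's Theorem 1 is false if Affiliation is deleted. When $Z$ is log-concave, the counterexample can be written in their additive form and meets both of their regularity assumptions (see Appendix \ref{app:which}). Among shocks with density proportional to $\exp(-|z|^\gamma)$, $\gamma\ge1$, Affiliation is dispensable exactly when $\gamma=1$ or $\gamma=2$.

Linearity of the reward cannot be dropped from Theorem \ref{thm:noise}, because the Laplace background in Theorem \ref{thm:data}(b) is Scale Monotone.

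\subsection{Implications for Welfare}\label{sec:welfare}

LM's welfare analysis (their Theorem 3) applies to covariates that move average effort in the predicted direction. Their threshold argument therefore extends to the settings identified above.

\begin{corollary}\label{cor:welfare}
Suppose that the hypotheses of Theorem \ref{thm:data}(a) hold, or that the reward is linear and the background is Scale Monotone. If $X$ is an attribute, there is $\beta^*\in[0,1]$ such that measuring it strictly raises welfare if and only if $\beta>\beta^*$. If $X$ is a circumstance, there is $\beta_*\in[0,1]$ such that measuring it strictly raises welfare if and only if $\beta<\beta_*$.
\end{corollary}

\section{Extensions}\label{sec:ext}

\subsection{Binary Covariates and the Linear Reward}

The converse in Theorem \ref{thm:data} uses a nonlinear reward. For binary covariates this is unnecessary. If $X\in\{0,1\}$ and $k(u)=\Pr(X=1\mid U=u)\in(0,1)$, then
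\[
\int\frac{h_rh_t}{h_s}\,d\mu-1=\frac{(k(r)-k(s))\,(k(t)-k(s))}{k(s)(1-k(s))},
\]
so Betweenness says that $k$ is monotone.

\begin{proposition}\label{prop:binary}
Let the reward be linear and let $k:\R\to(0,1)$ be continuous. The binary attribute with likelihood $k$ weakly reduces average effort for every prior and every log-concave background if and only if $k$ is monotone. The same condition is necessary and sufficient for the corresponding circumstance to weakly increase average effort in all such environments.
\end{proposition}

\subsection{Previously Measured Covariates}

Suppose that the market already observes attributes $A$ and circumstances $C$, and acquires an attribute $X$, with $(A,X,\theta)$ independent of $(C,\eps)$. Conditional on $(A,C)$, this is the model of Section \ref{sec:model}. Average effort in that subpopulation therefore weakly falls if the shock is conditionally log-concave and $X$ conditionally satisfies Betweenness. Under the linear reward, it weakly falls for every $X$ if the shock is conditionally Scale Monotone. The statements for a new circumstance are symmetric.

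In particular, suppose that the reward is linear, the shock is Scale Monotone and no circumstance is measured. Taking $A$ to be a garbling of $X$ shows that average effort is nonincreasing in the Blackwell order on information about the type.

\section{Conclusion}\label{sec:conclusion}

The rule that attributes weaken incentives and circumstances strengthen them can be justified by a property of the data or by a property of the noise, and we have identified the exact property in each case. The second route is convenient for regulation, since one check on the shock distribution signs the effect of every dataset about the type.

We have not settled one intermediate case. If the reward is restricted to be linear while the background ranges over all log-concave laws, Betweenness remains sufficient, but we have proved it necessary only for the binary covariates of Proposition \ref{prop:binary}.

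\appendix
\numberwithin{equation}{section}
\bigskip
\begin{center}{\Large Appendix}\end{center}

\section{Proofs}

\subsection{Preliminary Work: The Covariance Formula}

The net outcome has density $v(y)=\int f(y-u)\,p(du)>0$, and $-v'/v=\E(\psi(Z)\mid Y=\cdot\,)$ almost everywhere. Hence
\[
MV=\E\bigl[\E(g(\theta)\mid Y)\,\E(\psi(Z)\mid Y)\bigr].
\]
Since $Z$ is independent of $(U,X)$, the same expression with $(Y,X)$ in place of $Y$ equals $\E(MV_X)$. Subtracting gives the formula of DJT,
\begin{equation}\label{eq:DJT}
\Delta=\E\,\Cov\bigl(\E(g(\theta)\mid Y,X),\ \E(\psi(Z)\mid Y,X)\ \big|\ Y\bigr).
\end{equation}

Given $Y=y$, the target has distribution $\pi_y(du)=f(y-u)\,p(du)/v(y)$, and the distribution of $X$ given $U$ is unchanged. For a distribution $\pi$ and $a,b\in L^2(\pi)$, let $C_\pi(a,b)$ be the covariance of $\E(a(U)\mid X)$ and $\E(b(U)\mid X)$ when $U\sim\pi$. Then
\begin{equation}\label{eq:cov}
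\Delta=\int v(y)\,C_{\pi_y}\bigl(G_y,\psi(y-\cdot)\bigr)\,dy,
\end{equation}
where $G_y(u)=g(u)$ for an attribute and $G_y(u)=g(y-u)$ for a circumstance.

\subsection{Proof of Theorem \ref{thm:data}}

\subsubsection{Part (a)}

\begin{lemma}\label{lem:between}
Under Betweenness, $C_\pi(a,b)\ge0$ for every $\pi$ on $T$ and all nondecreasing $a,b\in L^2(\pi)$.
\end{lemma}

\begin{proof}
The form $C_\pi$ is symmetric, bilinear and continuous on $L^2(\pi)$, and it vanishes on constants. A nondecreasing function is an $L^2$ limit of functions equal to a constant plus a nonnegative combination of indicators of upper sets, and any two upper sets are nested. So it suffices to treat $a=1-\one_{T_1}$ and $b=\one_{T_3}$, where $T_1<T_2<T_3$ partition $T$ and $T_2$ may be empty.

Write $\pi_j=\pi(T_j)$. We may assume $\pi_1,\pi_3>0$, and we omit $j=2$ below if $\pi_2=0$. Let $\bar h_j$ be the $\pi$-average of $h_u$ over $T_j$, and let $h_\pi=\sum_j\pi_j\bar h_j$. By Bayes' rule,
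\begin{equation}\label{eq:Cab}
C_\pi(a,b)=\pi_1\pi_3\Bigl(1-\int\frac{\bar h_1\bar h_3}{h_\pi}\,d\mu\Bigr).
\end{equation}
For $c\ge0$ the map $z\mapsto c/z$ is convex on $[0,\infty)$, so
\[
\int\frac{\bar h_1\bar h_3}{h_\pi}\,d\mu\le\sum_j\pi_j\int\frac{\bar h_1\bar h_3}{\bar h_j}\,d\mu .
\]
The integrals with $j=1$ and $j=3$ are at most one. By the same convexity and Tonelli's theorem, the integral with $j=2$ is at most the average of $\int h_rh_t/h_s\,d\mu$ over $(r,s,t)\in T_1\times T_2\times T_3$. This is at most one by Betweenness.
\end{proof}

If $f$ is log-concave, then $\psi(y-\cdot)$ is nonincreasing. The function $G_y$ is nondecreasing for an attribute and nonincreasing for a circumstance. By Lemma \ref{lem:between}, the integrand in \eqref{eq:cov} is nonpositive in the first case and nonnegative in the second. \qed

\subsubsection{Part (b)}

Let $r<s<t$ violate Betweenness. By monotone convergence there are $\delta,\kappa>0$ with
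\[
\int\frac{h_rh_t}{h_s+\delta(h_r+h_t)}\,d\mu\ge1+\kappa .
\]
Put $A(u)=\one\{u\ge s\}$, $B(u)=\one\{u\ge t\}$ and $\rho=\ee^{t-r}$. Take $f(z)=\frac12\ee^{-|z-z_0|}$, so that $\psi(z)=\operatorname{sign}(z-z_0)$. Take a prior on $\{r,s,t\}$ with $p_s\ge1/2$ and $0<p_r,p_t\le\delta/\rho$. For every $y$ we have $p_u/\rho\le\pi_y(u)\le\rho p_u$, so \eqref{eq:Cab} gives
\begin{equation}\label{eq:AB}
C_{\pi_y}(A,B)\le-\kappa\,p_rp_t/\rho^2<0 .
\end{equation}

\emph{Attributes.} Let $z_0=0$ and $g=B$. On $\{r,s,t\}$, the function $\psi(y-\cdot)$ equals $1-2A$ for $y\in(r,s)$, equals $1-2B$ for $y\in(s,t)$, and is constant for $y\notin[r,t]$. Therefore
\[
\Delta=-2\int_r^s v\,C_{\pi_y}(A,B)\,dy-2\int_s^t v\,C_{\pi_y}(B,B)\,dy .
\]
Since $v\ge1/(2\rho)$ on $[r,t]$, the first term is at least $(s-r)\kappa p_rp_t/\rho^3$. For the second,
\[
0\le C_{\pi_y}(B,B)\le\pi_y(t)^2\int\frac{h_t^2}{h_{\pi_y}}\,d\mu
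\le\rho p_t\int h_t\min\Bigl\{1,\frac{2\rho^2p_th_t}{h_s}\Bigr\}\,d\mu .
\]
As $h_s>0$, dominated convergence shows that the right side is $o(p_t)$. Fixing $p_r$ and taking $p_t$ small gives $\Delta>0$.

\emph{Circumstances.} Let $g(\theta)=\one\{\theta\ge0\}$, and choose $z_0$ with $\max\{s-r,t-s\}<z_0<t-r$. On $\{r,s,t\}$, the function $G_y$ is constant if $y>t$, and $\psi(y-\cdot)$ is constant if $y<r+z_0$. For $y\in(r+z_0,t)$ we have $s<y<t$ and $r<y-z_0<s$, so $G_y=1-B$ and $\psi(y-\cdot)=1-2A$. By \eqref{eq:AB},
\[
\Delta=2\int_{r+z_0}^t v\,C_{\pi_y}(A,B)\,dy<0 .
\]

In both cases $\Delta$ is linear in $g$. Adding a small positive multiple of $\theta$ makes $g$ strictly increasing and preserves the sign. \qed

\subsection{Proof of Theorem \ref{thm:noise}}

Define
\[
D\equiv-\E\,\Cov\bigl(\E(U\mid Y,X),\ \E(\psi(Z)\mid Y,X)\ \big|\ Y\bigr).
\]
Under the linear reward, \eqref{eq:DJT} gives $\Delta=-D$ for an attribute, where $\theta=U$, and $\Delta=D$ for a circumstance, where $\theta=Y-U$. Thus (i) and (ii) both say that $D\ge0$ for all $(U,X)$.

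\subsubsection{Equivalence of (i) and (iv)}

For a bounded real function $k$ and $\sigma>0$, put $Y_\sigma=U+\sigma Z$ and
\[
w_\sigma=\E(k(U)\mid Y_\sigma),\qquad
q_\sigma=-\sigma^{-1}\Cov(U,k(U)\mid Y_\sigma)\,\Cov(\psi(Z),k(U)\mid Y_\sigma).
\]
We omit the subscript when $\sigma=1$. By Cauchy--Schwarz, $q_\sigma$ is integrable. It equals $q$ computed with background $\sigma Z$. It also equals $q$ computed with background $Z$, target $U/\sigma$ and function $k(\sigma\,\cdot)$.

\begin{lemma}\label{lem:derivative}
Let $\eta$ be twice continuously differentiable on a compact interval containing the range of $k$. Then $\E\,\eta(w_\sigma)$ is differentiable in $\sigma$, and
\[
\sigma\frac{d}{d\sigma}\E\,\eta(w_\sigma)=-\E\bigl[\eta''(w_\sigma)\,q_\sigma\bigr].
\]
\end{lemma}

\begin{proof}
Replacing $Z$ by $\sigma Z$, it suffices to treat $\sigma=1$. By Assumption \ref{ass} and Cauchy--Schwarz, $f'$ and $(zf)'=f+zf'$ are integrable. So $f$ is bounded and continuous, and $f_\sigma(z)=f(z/\sigma)/\sigma$ is differentiable in $\sigma$ as an element of $L^1$, with derivative $-(zf)'$ at $\sigma=1$.

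Let $v_\sigma=p*f_\sigma$ and $n_\sigma=(kp)*f_\sigma$. As a function of the outcome, $w_\sigma=n_\sigma/v_\sigma$, which is pointwise continuous in $\sigma$. We have $\E\,\eta(w_\sigma)=\int v_\sigma\,\eta(n_\sigma/v_\sigma)\,dy$. The map $(n,v)\mapsto v\eta(n/v)$ has the bounded gradient $(\eta'(w),\,\eta(w)-w\eta'(w))$, where $w=n/v$. By the mean value theorem and dominated convergence, the derivative at $\sigma=1$ exists and equals
\[
-\int\bigl[\eta'(w)\,a'+(\eta(w)-w\eta'(w))\,b'\bigr]\,dy,
\]
where $a=(kp)*(zf)=v\,\E(k(U)Z\mid Y)$ and $b=p*(zf)=v\,\E(Z\mid Y)$.

The functions $a$ and $b$ are integrable with integrable derivatives, so they vanish at infinity. The function $w$ is locally absolutely continuous, with $w'=-\Cov(\psi(Z),k(U)\mid Y)$. Both $w'a$ and $w'b$ are integrable by Cauchy--Schwarz. Integration by parts therefore gives $\int\eta''(w)\,w'\,(a-wb)\,dy$. Finally,
\[
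a-wb=v\Cov(Z,k(U)\mid Y)=-v\Cov(U,k(U)\mid Y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:concave}
$D\ge0$ for all $(U,X)$ if and only if $\E\,q\ge0$ for all priors and all bounded $k$.
\end{lemma}

\begin{proof}
Suppose that $X\in\{0,1\}$, with $\Pr(X=1\mid U)=k(U)$ bounded away from $0$ and $1$. Conditional expectations given a binary variable are linear regressions on it, so
\begin{equation}\label{eq:binary}
D=\E\Bigl[\frac{q}{w(1-w)}\Bigr].
\end{equation}
For an arbitrary bounded $k$, apply this to the likelihood $\frac12+\delta k$. As $\delta\to0$,
\begin{equation}\label{eq:weak}
D=4\delta^2\,\E\,q+o(\delta^2).
\end{equation}
This proves necessity.

For sufficiency, let
\[
\Phi(p)=\E\bigl[\E(U\mid Y)\,\E(\psi(Z)\mid Y)\bigr]=\int\frac{ab}{v}\,dy,
\]
where now $a(y)=\int uf(y-u)\,p(du)$ and $b=-p*f'$. Then $D=\Phi(p)-\E\,\Phi(p_X)$, where $p_X$ is the distribution of $U$ given $X$. We show that $\Phi$ is concave.

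Along $p_\lambda=(1-\lambda)p_0+\lambda p_1$, the functions $a,b,v$ are affine in $\lambda$. Denote their slopes by dots. For $\lambda\in(0,1)$,
\[
\frac{\partial^2}{\partial\lambda^2}\frac{ab}{v}
=\frac2v\Bigl(\dot a-\frac{a\dot v}{v}\Bigr)\Bigl(\dot b-\frac{b\dot v}{v}\Bigr)=-2vq,
\]
where $q$ is computed for the prior $p_\lambda$ and $k=d(p_1-p_0)/dp_\lambda$. This $k$ is bounded by $1/\min\{\lambda,1-\lambda\}$. With $\bar p=p_0+p_1$, the function
\[
y\mapsto\Bigl(\int u^2f(y-u)\,\bar p(du)\Bigr)^{1/2}\Bigl(\int(\psi^2f)(y-u)\,\bar p(du)\Bigr)^{1/2}
\]
is integrable and dominates $|ab/v|$ for all $\lambda\in[0,1]$. A multiple of it dominates the first two $\lambda$-derivatives on each compact subset of $(0,1)$. So $\Phi(p_\lambda)$ is continuous on $[0,1]$ and has second derivative $-2\E\,q\le0$ in the interior.

Jensen's inequality now gives $D\ge0$ when $X$ takes finitely many values. For general $X$, take increasing finite partitions that generate its $\sigma$-field. The conditional expectations in the definition of $D$ converge in $L^2$ along these partitions, so the inequality passes to the limit.
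\end{proof}

The mean squared error in (iv) is $\E\,k(U)^2-\E\,w_\sigma^2$, and by approximation in $L^2$ it suffices to consider bounded $k$. Lemma \ref{lem:derivative} with $\eta(w)=w^2$ shows that (iv) holds if and only if $\E\,q_\sigma\ge0$ for all $p$, $k$ and $\sigma$. Rescaling the target reduces this to $\sigma=1$. By Lemma \ref{lem:concave}, (i) and (iv) are equivalent.

Note that (iv) extends to complex $k$ by adding real and imaginary parts. It then says that $\E|w_\sigma|^2$ is nonincreasing in $\sigma$.

\subsubsection{(iii) implies (iv)}

Suppose that $\varphi$ has no real zeros. For a trigonometric polynomial $R(u)=\sum_jc_j\ee^{i\omega_ju}$ with arbitrary real frequencies, define
\[
R_\sigma(y)=\sum_j\frac{c_j\,\ee^{i\omega_jy}}{\varphi(\sigma\omega_j)},\qquad
V_R(u,\sigma)=\E\,|R_\sigma(u+\sigma Z)|^2 .
\]
Then $\E\,R_\sigma(u+\sigma Z)=R(u)$. With $d_j=c_j\ee^{i\omega_ju}/\varphi(\sigma\omega_j)$, we have $V_R=\sum_{j,l}d_j\bar d_l\,\varphi(\sigma\omega_j-\sigma\omega_l)$. Differentiating, and using $\overline{\Lambda(\omega)}=\Lambda(-\omega)$, gives
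\begin{equation}\label{eq:V}
\sigma\,\frac{\partial V_R}{\partial\sigma}(u,\sigma)=\sum_{j,l}d_j\bar d_l\,\Gamma(\sigma\omega_j,\sigma\omega_l).
\end{equation}
Under (iii), $V_R(u,\sigma)$ is therefore nondecreasing in $\sigma$ for every $u$.

Trigonometric polynomials are dense in $L^2$ of any probability measure on $\R$, and each of them equals $R_\sigma$ for some $R$. Hence
\begin{align*}
\E|w_\sigma|^2&=\sup_R\Bigl\{2\re\E\bigl[\overline{k(U)}\,R_\sigma(Y_\sigma)\bigr]-\E|R_\sigma(Y_\sigma)|^2\Bigr\}\\
&=\sup_R\Bigl\{2\re\E\bigl[\overline{k(U)}\,R(U)\bigr]-\E\,V_R(U,\sigma)\Bigr\}.
\end{align*}
This is a supremum of nonincreasing functions of $\sigma$, which proves (iv).

\subsubsection{(iv) implies (iii)}

Fix $\omega>0$. Let $\mathcal P$ be the set of trigonometric polynomials with frequencies in $\omega\mathbb Z$, and let $\langle\cdot\rangle$ denote the average over a period. Put $S_\sigma K(y)=\E\,K(y-\sigma Z)$. The operator $S_\sigma$ multiplies the coefficient of $\ee^{i\xi y}$ by $\overline{\varphi(\sigma\xi)}$.

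\emph{Step 1: Periodic priors.} We claim that for $K,P\in\mathcal P$ with $P$ real and strictly positive,
\[
H_\sigma(K,P)\equiv\Bigl\langle\frac{|S_\sigma K|^2}{S_\sigma P}\Bigr\rangle
\]
is nonincreasing in $\sigma$. Let $U$ have density $P\one_{[-n,n]}/c_n$, where $c_n\sim2n\langle P\rangle$, and take the bounded function $k=K/P$. Then
\[
\E|w_\sigma|^2=\frac1{c_n}\int\frac{|S_\sigma(K\one_{[-n,n]})|^2}{S_\sigma(P\one_{[-n,n]})}\,dy .
\]
On $|y|\le n-\sqrt n$, the integrand differs from $|S_\sigma K|^2/S_\sigma P$ by an amount that tends to zero uniformly, because $S_\sigma P\ge\min P>0$. The remaining values of $y$ contribute at most $\sup|k|^2\Pr(|Y_\sigma|>n-\sqrt n)$, which also tends to zero. So $\E|w_\sigma|^2\to H_\sigma(K,P)/\langle P\rangle$, and (iv) gives the claim.

\emph{Step 2: There are no real zeros.} Otherwise, choose $\omega$ so that $2\omega$ is the smallest positive zero of $\varphi$. Take
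\[
P(y)=1+\tfrac12\cos\omega y,\qquad K(y)=\ee^{i\omega y}+c\,\ee^{2i\omega y},
\]
and let $a_j(\sigma)=\langle\ee^{ij\omega y}/S_\sigma P\rangle$. For every complex $c$ we have $H_1(K,P)=|\varphi(\omega)|^2a_0(1)$. For $\sigma<1$ we have $\varphi(2\sigma\omega)\ne0$, and minimizing over $c$ gives
\[
\min_cH_\sigma(K,P)=|\varphi(\sigma\omega)|^2\Bigl(a_0(\sigma)-\frac{|a_1(\sigma)|^2}{a_0(\sigma)}\Bigr).
\]
By Step 1 this is at least $|\varphi(\omega)|^2a_0(1)$. Letting $\sigma\uparrow1$ forces $a_1(1)=0$.

However, $S_1P=1+\rho\cos(\omega y+\alpha)$ for some $\alpha$, with $\rho=|\varphi(\omega)|/2>0$. The average of $\cos x/(1+\rho\cos x)$ over a period is strictly negative, as one sees by pairing $x$ with $x+\pi$. So $a_1(1)\ne0$, a contradiction.

\emph{Step 3: The kernel is positive semidefinite.} Let $\omega>0$ be arbitrary again. By Step 2, $S_\sigma$ maps $\mathcal P$ onto itself. For $R,K\in\mathcal P$, comparing coefficients gives $\langle\overline{R_\sigma}\,S_\sigma K\rangle=\langle\bar RK\rangle$. Completing the square,
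\[
\langle P\,V_R(\cdot,\sigma)\rangle=\langle|R_\sigma|^2S_\sigma P\rangle
=\max_{K\in\mathcal P}\bigl\{2\re\langle\bar RK\rangle-H_\sigma(K,P)\bigr\},
\]
where the maximum is attained when $S_\sigma K=R_\sigma\,S_\sigma P$. By Step 1, the right side is nondecreasing in $\sigma$.

Strictly positive elements of $\mathcal P$ approximate every nonnegative continuous function of the same period uniformly. Hence $V_R(u,\sigma)$ is nondecreasing in $\sigma$ for each $u$. Equation \eqref{eq:V} at $u=0$ and $\sigma=1$ now shows that $\Gamma$ is positive semidefinite on $\omega\mathbb Z$. Every finite set of rationals lies in such a lattice, and $\Gamma$ is continuous. This proves (iii). \qed

\subsection{Proof of Theorem \ref{thm:which}}\label{app:which}

\subsubsection{Part (a)}

For $\sigma<\sigma'$, self-decomposability lets us write $U+\sigma'Z$, jointly in distribution with $U$, as $U+\sigma Z$ plus independent noise. Such noise cannot improve a forecast, so Theorem \ref{thm:noise}(iv) holds. \qed

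\subsubsection{Part (b)}

Let $Z=L+N$. Here $L$ is standard logistic, with distribution function $F$ and density $\ell=F(1-F)\le\frac14$. The variable $N\ge0$ is independent of $L$ and compound Poisson, with L\'evy density $\delta/z$ on $[1,2]$. We take $\delta>0$ small. Since $|(\log\ell)'|\le1$, the density $f(x)=\E\,\ell(x-N)$ has $|\psi|\le1$, and Assumption \ref{ass} holds.

\emph{$Z$ is not self-decomposable.} The logistic characteristic function is $\prod_{n\ge1}(1+\omega^2/n^2)^{-1}$, and the $n$th factor has L\'evy density $\ee^{-n|z|}/|z|$. So on $z>0$ the L\'evy density of $Z$ is $\kappa(z)/z$, where
\[
\kappa(z)=\frac1{\ee^z-1}+\delta\,\one_{[1,2]}(z).
\]
A self-decomposable law has a L\'evy density of this form with $\kappa$ nonincreasing on $(0,\infty)$ \citep[Corollary 15.11]{Sato}. Here $\kappa$ jumps upward at $1$.

\emph{$Z$ is Scale Monotone.} Its characteristic function has no real zeros, and
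\[
\Lambda(\omega)=\sum_{n\ge1}\int(\ee^{i\omega z}-1)\,n\ee^{-n|z|}\,dz+\delta(\ee^{2i\omega}-1)-\delta(\ee^{i\omega}-1).
\]
Each term $\ee^{i\omega z}-1$ contributes $(\ee^{i\omega z}-1)(\ee^{-i\xi z}-1)$ to $\Lambda(\omega-\xi)-\Lambda(\omega)-\Lambda(-\xi)$. Thus, with $R(x)=\sum_jc_j\ee^{i\omega_jx}$ and $\mathcal E(z)=\E|R(Z+z)-R(Z)|^2$,
\[
\sum_{j,l}c_j\bar c_l\,\Gamma(\omega_j,\omega_l)=\sum_{n\ge1}\int\mathcal E(z)\,n\ee^{-n|z|}\,dz+\delta\,\mathcal E(2)-\delta\,\mathcal E(1).
\]
For $z\in[0,1]$ we have $f(x-z)\le\ee f(x)$. Splitting a step of length one at $z$ then gives $\mathcal E(1)\le2\mathcal E(z)+2\ee\,\mathcal E(1-z)$. Integrating over $z$,
\[
\mathcal E(1)\le2(1+\ee)\int_0^1\mathcal E(z)\,dz\le21\int_0^1\mathcal E(z)\,\ee^{-z}\,dz .
\]
If $\delta\le1/21$, the term $n=1$ absorbs the only negative term.

\emph{$Z$ is log-concave.} We have $(\log\ell)'=1-2F$ and $(\log\ell)''=-2\ell$, so
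\[
(\log f)''(x)=-2\,\E\bigl(\ell(x-N)\mid Z=x\bigr)+4\Var\bigl(F(x-N)\mid Z=x\bigr).
\]
Bound the variance by the second moment about $F(x)$. Using $\ell(x-N)\le\ell(x)\ee^N$ and $|F(x-N)-F(x)|\le\ell(x)(\ee^N-1)$, we obtain
\begin{align*}
f(x)\,(\log f)''(x)&\le-2\,\E\bigl[\ell(x-N)^2\bigr]+4\ell(x)^3\,\E\bigl[\ee^N(\ee^N-1)^2\bigr]\\
&\le\ell(x)^2\Bigl(-2\Pr(N=0)+\E\bigl[\ee^N(\ee^N-1)^2\bigr]\Bigr).
\end{align*}
The last bracket does not depend on $x$ and tends to $-2$ as $\delta\to0$. \qed

\subsubsection{Part (c)}

Normal laws are covered by part (a), so let $Z$ be non-normal. By Young's inequality, $M(\zeta)=\E\,\ee^{\zeta Z}$ is an entire function of order at most $\gamma/(\gamma-1)$. If it had no complex zeros, Hadamard's theorem would make it the exponential of a polynomial. By the theorem of \citet{Marcinkiewicz}, the polynomial in a characteristic function of that form has degree at most two, so $Z$ would be normal. Hence $M(\zeta)=0$ for some $\zeta\ne0$. Zeros are isolated, so $M(\sigma\zeta)\ne0$ for some $\sigma>1$.

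Let $U\sim\mathcal N(0,\tau^2)$, with density $p$, and put $k(u)=\ee^{\zeta u}$ and $\alpha=\re\zeta$. We claim that
\begin{equation}\label{eq:limit}
\lim_{\tau\to\infty}\frac{\E\,|\E(k(U)\mid U+Z)|^2}{\E|k(U)|^2}=\frac{|M(\zeta)|^2}{M(2\alpha)} .
\end{equation}
Define $M_\tau(x)=\E\exp(xZ-Z^2/2\tau^2)$. Expanding the normal density gives
\[
v(y)=p(y)\,M_\tau(y/\tau^2),\qquad ((kp)*f)(y)=\ee^{\zeta y}p(y)\,M_\tau(y/\tau^2-\zeta).
\]
Also, $\ee^{2\alpha y}p(y)/\E|k(U)|^2$ is the density of $\mathcal N(2\alpha\tau^2,\tau^2)$. With $G$ standard normal, the ratio in \eqref{eq:limit} therefore equals
\[
\E\Bigl[\frac{|M_\tau(\bar\zeta+G/\tau)|^2}{M_\tau(2\alpha+G/\tau)}\Bigr].
\]
The integrand converges pointwise to $|M(\zeta)|^2/M(2\alpha)$. By Cauchy--Schwarz it is at most $M_\tau(G/\tau)$, which converges pointwise to $1$ and has expectation exactly $1$. The generalized dominated convergence theorem proves \eqref{eq:limit}.

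This calculation did not use $M(\zeta)=0$, so it applies to $\sigma Z$ as well. The limit is zero for $Z$ and positive for $\sigma Z$. So for some large $\tau$,
\[
\E\,|\E(k(U)\mid Y_\sigma)|^2>\E\,|\E(k(U)\mid Y_1)|^2 .
\]
The same inequality holds for the real or the imaginary part of $k$, and then, by density in $L^2(p)$, for a real trigonometric polynomial. By Lemma \ref{lem:derivative}, this polynomial has $\E\,q_{\sigma_0}<0$ for some $\sigma_0\in(1,\sigma)$. Dividing the target by $\sigma_0$, we obtain a normal $U$ and a real trigonometric polynomial $k$ with $\E\,q<0$.

Let $X\in\{0,1\}$ with $\Pr(X=1\mid U)=\frac12+\delta k(U)$. By \eqref{eq:weak}, $D<0$ for small $\delta>0$, so statements (i) and (ii) fail. The conditional densities of $U$ are proportional to $p(u)(\frac12\pm\delta k(u))$. Their logarithms have second derivative $-1/\Var(U)+O(\delta)$, uniformly in $u$. They are therefore log-concave for small $\delta$. \qed

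\paragraph{The counterexample in LM's model.} Write $U=U'+U''$, with independent and identically distributed normal summands. Since $\E(\ee^{2i\omega U'}\mid U)$ is a positive multiple of $\ee^{i\omega U}$, there is a real trigonometric polynomial $\tilde k$ with $\E(\tilde k(U')\mid U)=k(U)$. For small $\delta$, generate $X$ from $U'$ alone, with likelihood $\frac12+\delta\tilde k$. The joint distribution of $(U,X)$ is unchanged.

Now $U=X+(U'-X)+U''$ has LM's additive form, with two covariates and independent noise $U''$ of full support. Their normalizations of the means are met by adding constants. If $Z$ is log-concave, their Assumption 1 holds. So does their Assumption 2. Indeed, with or without $X$, the posterior means of $U$ and $Z$ are smooth and nondecreasing in $Y$ and sum to $Y$, so their slopes lie in $[0,1]$.

\subsection{Proof of Corollary \ref{cor:welfare}}

We follow LM's calculation. Put $b=\beta/(1-\beta)$ and $Q=\E(MV_X^2)-MV^2$. Measurement changes welfare by $b(\Delta-bQ/2)$.

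For an attribute, $\Delta\le0$. The change is never positive if $Q\ge0$. If $Q<0$, it is positive exactly when $b>2\Delta/Q$.

For a circumstance, $\Delta\ge0$. If $\Delta=0$, then $Q=\Var(MV_X)\ge0$ and the change is never positive. If $\Delta>0$, the change is always positive when $Q\le0$, and otherwise it is positive exactly when $b<2\Delta/Q$. \qed

\subsection{Proof of Proposition \ref{prop:binary}}

Sufficiency follows from Theorem \ref{thm:data}(a). For necessity, suppose that $k$ is not monotone but that $D\ge0$ for all priors and log-concave backgrounds. There are $r<s<t$ such that $k(s)$ is strictly above both $k(r)$ and $k(t)$, or strictly below both. By continuity we may arrange that $k(r)\ne k(t)$. Changing the signs of $U$ and $Z$ preserves $D$, as does translating $U$. So we may assume that $(r,s,t)=(0,a,a+b)$ with $a,b>0$, and that $k(r)$ lies strictly between $k(s)$ and $k(t)$. Choose $c>0$ with
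\[
\frac{k(s)+c\,k(t)}{1+c}=k(r).
\]

Let
\[
\eta(w)=w\log\frac{w}{k(r)}+(1-w)\log\frac{1-w}{1-k(r)},
\]
so that $\eta''(w)=1/(w(1-w))$. By Lemma \ref{lem:derivative} and \eqref{eq:binary}, $\E\,\eta(w_\sigma)$ is nonincreasing in $\sigma$ for every prior on $\{r,s,t\}$ and every log-concave background satisfying Assumption \ref{ass}. This expectation is continuous in $f\in L^1$, because $v\eta(n/v)$ has a bounded gradient. The monotonicity therefore extends to
\[
f(z)\propto\ee^{-\lambda z}\one_{[0,t]}(z),\qquad\lambda>0,
\]
which is an $L^1$ limit of its convolutions with normal densities. Those convolutions are log-concave and satisfy Assumption \ref{ass}.

Put prior mass $\delta$ on $s$, mass $\delta c\,\ee^{-\lambda b}$ on $t$, and the rest on $r$. Fix $\sigma\ge1$ and let $c_\sigma=c\,\ee^{-\lambda b+\lambda b/\sigma}$. There are three ranges of outcomes.
\begin{itemize}
\item On $[0,\sigma t]$, the posterior puts mass $1-O(\delta)$ on $r$, so $\eta(w_\sigma)=O(\delta^2)$.
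\item On $(\sigma t,\sigma t+a)$, the posterior is supported on $\{s,t\}$ with odds $1:c_\sigma$.
\item On $(\sigma t+a,\sigma t+a+b)$, the target is known to be $t$.
\end{itemize}
Computing the probabilities of the last two ranges shows that, as $\delta\to0$, the quantity $(\ee^{\lambda t}-1)\,\E\,\eta(w_\sigma)/\delta$ converges to
\[
B(\sigma)=(\ee^{\lambda a/\sigma}-1)(1+c_\sigma)\,\eta\Bigl(\frac{k(s)+c_\sigma k(t)}{1+c_\sigma}\Bigr)
+c\,\ee^{-\lambda b}(\ee^{\lambda b/\sigma}-1)\,\eta(k(t)).
\]
Hence $B(2)\le B(1)$ for every $\lambda$. At $\sigma=1$ the first term vanishes, so $B(1)\le c\,\eta(k(t))$. But as $\lambda\to\infty$ we have $c_2\to0$, and $\eta(k(s))>0$, so $B(2)\to\infty$. This is a contradiction. \qed

\end{document}
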